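\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\partial}
\newtheorem{de}{Definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\title{Hydrodynamic Limit for the Velocity-Flip Model\\ from Arbitrary Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
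We consider the unpinned chain of $N$ harmonic oscillators with random flips of velocities, in the diffusive scaling. We prove the hydrodynamic limit and pointwise local equilibrium at every positive time, assuming only that the initial empirical profiles converge. No entropy or moment bound is required. We obtain the optimal rate $N^{-1/2}$ and identify the Gaussian non-equilibrium fluctuations. The key estimate controls all moments of the energy for every initial configuration. We also prove the uniform moment bounds conjectured for Gibbs local equilibria, when the deformation profile is H\"older continuous.
\end{abstract}

\section*{Introduction}

The subject of this paper is a ring of $N$ harmonic oscillators whose velocities change sign at independent Poisson times, a noise that goes back to \cite{FFL}. Write $p_x$ for the velocity of particle $x$, $r_x$ for the deformation of the spring to its right, and $e_x=(p_x^2+r_x^2)/2$ for its energy. The dynamics conserves $\sum r_x$ and $\sum e_x$. At times of order $N^2$ the corresponding profiles should solve
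\begin{equation}\label{hydro}
\d_t\br=\frac1\gamma\,\d_q^2\br,\qquad \d_t\be=\frac1{2\gamma}\,\d_q^2\Big(\be+\frac{\br^2}{2}\Big),\qquad q\in\T=\R/\Z,
\end{equation}
where $\gamma>0$ is the strength of the noise.

Simon \cite{Sim} derived \eqref{hydro} by Yau's relative entropy method \cite{Yau}, under two hypotheses. The initial law must have entropy $o(N)$ with respect to a Gibbs local equilibrium, and the evolution must satisfy
\begin{equation}\label{mom}
\E\Big[\sum_x e_x(s)^n\Big]\le (Cn)^n N\qquad\text{for all } n\ge1,\ s\ge0 .
\end{equation}
That paper also announces \eqref{mom} for Gibbs local equilibria, but the proof is incomplete. The introduction of \cite{KOS18}, which refers to an erratum, records these bounds as a conjecture.

Most later results concern expectations. Komorowski, Olla and Simon \cite{KOS18} proved that the expected, time-integrated energy profile converges, under a condition on the initial energy spectrum; see \cite{KOS21} for an open chain. For pinned chains with strong noise, Lukkarinen \cite{Luk} described the expected kinetic temperature for arbitrary initial data, and raised the problem of the full local statistics. Convergence in probability was obtained by Bernardin \cite{Ber} for a different noise, at one particular intensity. The closest recent work is \cite{KOS26}. It proves a law of large numbers for the time-integrated energy of the \emph{pinned} chain, under a fourth moment bound on the Fourier transform of the initial data, and mentions the unpinned chain as an expected extension.

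We remove both hypotheses of \cite{Sim}. The initial configuration may be deterministic, and all its energy may sit on one site or in one Fourier mode. We also obtain local equilibrium at each point and each positive time, the optimal speed of convergence, and the non-equilibrium fluctuations that were derived formally by Bernardin, Kannan, Lebowitz and Lukkarinen \cite{BKLL}.

As in \cite{Sim,BKLL}, we use the linearity of the dynamics for given flips, and the explicit fluctuation-dissipation equations. Entropy plays no role. Large energies are controlled in three steps.
\begin{itemize}
\item Second moments are bounded through the renewal equation of \cite{Luk}.
\item A sum $\sum w_xp_x^2$ is close to its conditional mean when the weights are spread out. The error involves the very moment that we want to bound, multiplied by the small factor $(\sum w_x^2)^{1/2}$.
\item Running the dynamics backwards for a bounded time produces such weights. Indeed, with positive probability no flip occurs near the large coordinates, and the harmonic flow disperses them.
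\end{itemize}
Together these give an inequality of the form $\Lambda\le C+\Lambda/2$ for each moment. The same backward step then yields Gaussian local statistics.

\section{The Model and the Main Results}

\subsection{Velocity-flip Model}

Let $N\ge3$ and $\T_N=\Z/N\Z$. The process $\omega(s)=(r_x(s),p_x(s))_{x\in\T_N}$ has generator
\[
\L f=\sum_x\big[(p_{x+1}-p_x)\d_{r_x}f+(r_x-r_{x-1})\d_{p_x}f\big]+\frac\gamma2\sum_x\big[f(r,p^x)-f(r,p)\big],
\]
where $p^x$ is $p$ with the sign of $p_x$ reversed. Time is not accelerated. We write $|\cdot|_a$ for the $\ell^a$ norm, $|\cdot|=|\cdot|_2$, and $\|\cdot\|_n$ for the norm of $L^n(\P)$. Thus $|\omega|^2=2\sum e_x$ is conserved. We set
\[
\jp s=1+s,\qquad h(s)=\jp s^{-1/2}+N^{-1}.
\]

For $T\ge0$ and $\rho\in\R$, the Gibbs measure $\nu_{T,\rho}$ on $(\R^2)^\Z$ makes all coordinates independent Gaussian variables of variance $T$, with mean $\rho$ for $r_x$ and mean $0$ for $p_x$. The shift by $x$ is denoted by $\tau_x$.

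\begin{de}
Let $\br_0\in L^2(\T)$ and let $\be_0$ be a finite measure on $\T$. A sequence of initial laws is \emph{associated} with $(\br_0,\be_0)$ if, for every continuous $G$, in probability,
\[
\frac1N\sum_xG\Big(\frac xN\Big)r_x\to\int G\,\br_0\,dq,\qquad \frac1N\sum_xG\Big(\frac xN\Big)e_x\to\int G\,d\be_0 .
\]
\end{de}

By lower semicontinuity, this forces $\be_0\ge\br_0^2/2$. Every sequence of deterministic configurations with energy $O(N)$ has a subsequence associated with some profiles.

\subsection{Hydrodynamic Equations}

We solve \eqref{hydro} in the mild sense: $\br(t)=e^{t\d_q^2/\gamma}\br_0$ and, for smooth $G$,
\begin{equation}\label{mild}
\int G\,\be(t)=\int H(0)\,d\be_0+\frac1{4\gamma}\int_0^t\!\!\int \d_q^2H(u)\,\br(u)^2\,dq\,du,\qquad H(u)=e^{(t-u)\d_q^2/2\gamma}G .
\end{equation}
The temperature $\bT=\be-\br^2/2$ solves $\d_t\bT=\d_q^2\bT/2\gamma+(\d_q\br)^2/\gamma$, so it is nonnegative. All profiles are smooth for $t>0$. By dominated convergence, \eqref{mild} is stable under weak convergence of $\br_0$ in $L^2$ and of $\be_0$ as a measure.

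\begin{theo}\label{theo:hydro}
Assume that the initial laws are associated with $(\br_0,\be_0)$, and let $t>0$.
\begin{enumerate}
\item[(i)] Let $G$ be continuous, and let $\varphi$ be a continuous function of the coordinates in a finite set $I\subset\Z$, with $|\varphi|\le C(1+\sum_{x\in I}e_x)^n$ for some $n$. Then, in probability,
\[
\frac1N\sum_xG\Big(\frac xN\Big)\tau_x\varphi\big(\omega(tN^2)\big)\longrightarrow\int_\T G(q)\,\nu_{\bT(t,q),\br(t,q)}[\varphi]\,dq .
\]
The convergence holds in $L^1$ if the variables $(N^{-1}\sum_xe_x(0))^n$ are uniformly integrable.
\item[(ii)] If $x_N/N\to q$, then $\tau_{x_N}\omega(tN^2)$ converges in law to $\nu_{\bT(t,q),\br(t,q)}$.
\end{enumerate}
\end{theo}

\textbf{Remarks.}
\begin{enumerate}
\item The hypothesis only says that the conclusion holds for $r_x$ and $e_x$ at time $0$. Uniform integrability is necessary for the $L^1$ statement with $n=1$: take $G=1$ and $\varphi=e_0$.
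\item Part (i) with $n=1$ is the conclusion of \cite[Theorem 1.1]{Sim}. Under the assumptions made there, $\varphi$ may be merely measurable; see the end of Section \ref{sec:le}.
\end{enumerate}

For a deterministic initial configuration, we put $\bar\omega(s)=(\bar r(s),\bar p(s))=\E[\omega(s)]$ and $\tilde\omega=(\tilde r,\tilde p)=\omega-\bar\omega$.

\begin{theo}\label{theo:moments}
\begin{enumerate}
\item[(i)] For each $n\ge2$ there is $C_n=C_n(\gamma)$ such that, for all $N$, all deterministic $\omega(0)$, all $s\ge0$, $x\in\T_N$ and all unit vectors $g\in\R^{2N}$,
\[
\|r_x(s)\|_n^2+\|p_x(s)\|_n^2+\|g\cdot\tilde\omega(s)\|_n^2\le C_n\,h(s)\,|\omega(0)|^2 .
\]
\item[(ii)] Let $\omega(0)=(\br_0(x/N),0)_{x}+\zeta$, where $\br_0$ is H\"older continuous and the random vector $\zeta$ satisfies $\E[e^{g\cdot\zeta}]\le e^{K_0|g|^2}$ for all $g$. There is $C=C(\gamma,\br_0,K_0)$ such that $\E[e_x(s)^n]\le(Cn)^n$ for all $N,x,s$ and $n\ge1$.
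\end{enumerate}
\end{theo}

Part (ii) proves \eqref{mom} for every Gibbs local equilibrium with H\"older deformation profile and bounded temperature profile. If $\br_0$ is only bounded, our proof gives $(Cn\log N)^n$. We do not know whether this logarithm can be removed; Theorem \ref{theo:hydro} does not depend on it.

Given a deterministic $\omega(0)$, let $(\br^N,\be^N)$ solve \eqref{hydro} with the initial data equal to $(r_x(0),e_x(0))$ on $[x/N,(x+1)/N)$. Define
\begin{align*}
Y^N_t(G)&=\sqrt N\Big[\frac1N\sum_xG\Big(\frac xN\Big)r_x(tN^2)-\int G\,\br^N(t)\Big],\\
Z^N_t(G)&=\sqrt N\Big[\frac1N\sum_xG\Big(\frac xN\Big)e_x(tN^2)-\int G\,\be^N(t)\Big].
\end{align*}

\begin{theo}\label{theo:rate}
\begin{enumerate}
\item[(i)] For $E,t_*>0$ and smooth $G$, there is $C$ such that $\|Y_t^N(G)\|_2+\|Z_t^N(G)\|_2\le C$ for all $N$, all $t\le t_*$ and all deterministic $\omega(0)$ with $|\omega(0)|^2\le EN$.
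\item[(ii)] Let the initial configurations be deterministic and associated with $(\br_0,\be_0)$. Then the finite-dimensional distributions of $(Y^N,Z^N)$, on smooth test functions, converge to those of the solution of
\[
\left\{\begin{aligned}
\d_tY&=\tfrac1\gamma\d_q^2Y-\d_q\big(\sqrt{2\bT/\gamma}\;W_1\big),\\
\d_tZ&=\tfrac1{2\gamma}\d_q^2(Z+\br Y)-\d_q\big(\br\sqrt{2\bT/\gamma}\;W_1+\gamma^{-1/2}\bT\,W_2\big),
\end{aligned}\right.
\]
with zero initial data, where $W_1,W_2$ are independent space-time white noises.
\end{enumerate}
\end{theo}

The solution is understood by duality. Let $F,H$ solve on $[0,t]$
\begin{equation}\label{back}
\d_uH+\tfrac1{2\gamma}\d_q^2H=0,\qquad \d_uF+\tfrac1\gamma\d_q^2F=-\tfrac1{2\gamma}\br\,\d_q^2H,\qquad (F,H)(t)=(G_1,G_2).
\end{equation}
Then
\begin{equation}\label{dual}
Y_t(G_1)+Z_t(G_2)=\int_0^t\!\!\int_\T\sqrt{2\bT/\gamma}\,(\d_qF+\br\,\d_qH)\,dW_1+\gamma^{-1/2}\,\bT\,\d_qH\,dW_2 .
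\end{equation}
The variance of $Z_t(G)$ is positive when $t>0$, $G$ is not constant and $\bT\not\equiv0$. Hence the rate $N^{-1/2}$ in (i) is optimal. We do not treat pinned or anharmonic chains.

Section \ref{sec:lin} describes the linear structure of the dynamics. Theorem \ref{theo:moments} is proved in Section \ref{sec:mom}, Theorem \ref{theo:rate}(i) in Section \ref{sec:rate}, Theorem \ref{theo:hydro} in Section \ref{sec:le}, and Theorem \ref{theo:rate}(ii) in Section \ref{sec:clt}. The Fourier estimates are collected in two appendices. Unless stated otherwise, $\omega(0)$ is deterministic.

\section{Linear Structure of the Dynamics}\label{sec:lin}

In this section and the next, $C$ depends only on $\gamma$, and $C_n$ only on $\gamma$ and $n$, unless stated otherwise.

\subsection{The Random Flow}

Put $\omega_{2x}=p_x$ and $\omega_{2x+1}=r_x$. Between flips $\dot\omega=A\omega$, where $(A\omega)_j=\omega_{j+1}-\omega_{j-1}$. Let $\epsilon_y$ be the basis vector of the coordinate $p_y$, and $\Pi$ the orthogonal projection on the velocities. The flips are driven by independent Poisson clocks of rate $\gamma/2$. We call $M_y$ the compensated clocks and $(\F_s)$ their filtration.

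We have $\omega(s)=O_{u,s}\omega(u)$, where $O_{u,s}$ is an orthogonal matrix depending only on the clocks in $(u,s]$. If the diagonal sign matrix $\Sigma_{u,s}$ records the flips in $(u,s]$, then
\[
O_{u,s}=\sum_{l\ge0}\int_{u<u_1<\dots<u_l<s}\Sigma_{u_l,s}\,A\,\Sigma_{u_{l-1},u_l}\cdots A\,\Sigma_{u,u_1}\,du_1\cdots du_l .
\]
We use three properties of this flow.
\begin{enumerate}
\item[(P1)] Each entry of $O_{u,s}$ is a sum over nearest-neighbor paths. The weight of a path of length $l$ is at most $(s-u)^l/l!$ in modulus, and depends only on the clocks at the sites that it visits. In particular $O_{u,s}$ has norm at most $e^{2(s-u)}$ on $\ell^1$ and on $\ell^\infty$.
\item[(P2)] The flips fix any $v=(r,0)$, so $O_{u,s}v=v+\int_u^sO_{u',s}Av\,du'$.
\item[(P3)] Let $R=I-2\Pi$. Since $RAR=A^{\top}$, the matrices $RO_{s-u,s}^{\top}R$, $0\le u\le s$, form the flow driven by the time-reversed clocks.
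\end{enumerate}

\subsection{The Mean Evolution}

Let $S_s=\E[O_{0,s}]=e^{s(A-\gamma\Pi)}$, so that $\bar\omega(s)=S_s\omega(0)$ and $S_s^\top=RS_sR$. For $g\in\R^{2N}$ set $a^g_y(s)=g\cdot S_s\epsilon_y$. Differentiating $S_s^\top g\cdot S_s^\top g'$ gives
\begin{equation}\label{diss}
2\gamma\int_0^s a^g(u)\cdot a^{g'}(u)\,du=g\cdot g'-S_s^\top g\cdot S_s^\top g' .
\end{equation}
Likewise $2\gamma\int_0^\infty|\bar p|^2\le|\omega(0)|^2$. Write $S_s\epsilon_0=(b_z(s),c_z(s))_{z\in\T_N}$, and let $|z|$ be the distance to $0$ in $\T_N$. For $v=(r,p)$ put $Dv=(r_x-r_{x-1},\,p_x)_x$. The next lemma is proved in Appendix \ref{appa}.

\begin{lem}\label{lem:S}
The following bounds hold, and (a), (b) also hold for $S_s^\top$.
\begin{enumerate}
\item[(a)] $|S_sv|_\infty^2\le Ch(s)|v|^2$ and $|S_sv|^2\le Ch(s)|v|_1^2$.
\item[(b)] $|DS_sv|_\infty^2\le C\jp s^{-3/2}|v|^2$, $\ |DS_sv|^2\le C\jp s^{-3/2}|v|_1^2$ and $|DS_sv|^2\le C\jp s^{-1}|v|^2$.
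\item[(c)] $|c(s)|^2\le C\jp s^{-5/2}$, $\ |b(s)|^2\le C\jp s^{-3/2}$ and $\sum_z|z|^2b_z(s)^2\le Ch(s)$.
\item[(d)] Viewing $\bar r(s)$ as a step function, $\|\bar r(s)-\br^N(s/N^2)\|^2_{L^2(\T)}\le C\jp s^{-1}|\omega(0)|^2/N$.
\item[(e)] If $v=(\br_0(x/N),0)_x$ with $\br_0$ H\"older continuous, then $\sup_s|S_sv|_\infty+\sum_{l\ge0}|DS_lv|_\infty^2\le C(\gamma,\br_0)$.
\end{enumerate}
\end{lem}

\subsection{Martingales}

From $d\omega=(A-\gamma\Pi)\omega\,ds-2\sum_yp_y(s-)\epsilon_y\,dM_y$ we get
\begin{equation}\label{rep}
g\cdot\tilde\omega(s)=-2\sum_y\int_0^sa^g_y(s-u)\,p_y(u-)\,dM_y(u).
\end{equation}
Consider any $X=\sum_y\int_0^s\Phi_y\,dM_y$ with $\Phi$ bounded and predictable. Its bracket is $V=\frac\gamma2\int_0^s\sum_y\Phi_y^2$. Kunita's inequality \cite[Theorem 4.4.23]{App} states that, for $n\ge2$,
\begin{equation}\label{kunita}
\|X\|_n^2\le C_n\|V\|_{n/2}+C_n\Big(\E\int_0^s\sum_y|\Phi_y|^n\Big)^{2/n}.
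\end{equation}
We also use a standard form of the martingale central limit theorem: for each constant $v\ge0$,
\begin{equation}\label{clt}
\big|\E[e^{iX}]-e^{-v/2}\big|\le\|V-v\|_1^{1/2}+\|V-v\|_1+C\,\E\int_0^s\sum_y|\Phi_y|^3 .
\end{equation}
To see this, stop the martingale when its bracket reaches $v$, and call $X'$ the result. Then $\|X-X'\|_2^2\le\|V-v\|_1$. By It\^o's formula, $\E[e^{iX'+(V\wedge v-v)/2}]$ differs from $e^{-v/2}$ by at most the last term of \eqref{clt}. Finally $|e^{(V\wedge v-v)/2}-1|\le|V-v|$.

\subsection{The Kinetic Temperature}

Let $\theta_x(s)=\E[p_x(s)^2]$ and $K(s,z)=2\gamma c_z(s)^2$. Taking $g=\epsilon_x$ in \eqref{rep} gives the renewal equation of \cite{Luk},
\begin{equation}\label{renewal}
\theta=\bar p^{\,2}+K*\theta ,
\end{equation}
where $*$ is the convolution on $\R_+\times\T_N$. By \eqref{diss} and $S_s^\top\epsilon_0\to0$, $K$ is a probability density. Hence $\theta=\bar p^{\,2}+U*\bar p^{\,2}$, with $U=\sum_{l\ge1}K^{*l}$. We write $\hat f(k)=\sum_zf_ze^{-ikz}$ and $\varpi=\varpi(k)=2|\sin(k/2)|$. The next lemma is proved in Appendix \ref{appb}.

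\begin{lem}\label{lem:U}
For $k\in2\pi\Z/N$ we have $|\hat U(s,k)|\le C/(1+\varpi^2s)$. Consequently $|U(s)|_1\le C$ and $|U(s)|_\infty\le Ch(s)$.
\end{lem}

Splitting the convolution at $s/2$ and using Lemma \ref{lem:S}(b), we obtain
\begin{equation}\label{second}
\theta_x(s)\le|\bar p(s)|_\infty^2+Ch(s)\int_0^{s/2}|\bar p|^2+C\int_{s/2}^s|\bar p|_\infty^2\le Ch(s)|\omega(0)|^2 .
\end{equation}

\section{Proof of Theorem \ref{theo:moments}: Moment Bounds}\label{sec:mom}

For part (i) we may assume $n\ge4$ and, by linearity, $|\omega(0)|=1$. Define
\[
\Lambda=\sup_{|\omega(0)|=1}\ \sup_{s\ge0}\ \max_j\ \frac{\|\omega_j(s)\|_n^2}{h(s)} .
\]
Clearly $1/2\le\Lambda\le N$. We shall prove that $\Lambda\le C_n$.

\subsection{Linear and Quadratic Observables}

\begin{lem}\label{lem:lin}
Let $|g|\le1$. Write $g\cdot\tilde\omega(s)=X'+X''$, where $X'$ and $X''$ are the parts of \eqref{rep} over $[0,s/2]$ and $(s/2,s]$. Then $\|X'\|_n^2\le C_nh(s)$ and $\|X''\|_n^2\le C_n\Lambda h(s)$.
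\end{lem}

\begin{proof}
For $u\le s/2$ we have $|a^g(s-u)|_\infty\le C\jp s^{-3/4}$ and $|p(u)|\le1$. So both terms in \eqref{kunita} are at most $C_n\jp s^{-1/2}$. For $u>s/2$ use $\|p_y(u)\|_n^2\le2\Lambda h(s)$, Minkowski's inequality, and $\int|a^g|_n^n\le\int|a^g|^2\le1/2\gamma$.
\end{proof}

\begin{lem}\label{lem:quad}
Let $w\in\R^{\T_N}$, $Q=\sum_yw_yp_y(s)^2$ and $s_1\in[s/2,s]$. Then
\[
\big\|Q-\E[Q\,|\,\F_{s_1}]\big\|_{n/2}\le C_n\Lambda\,h(s)\,|w| .
\]
\end{lem}

\begin{proof}
Let $W=\sum_yw_y\epsilon_y\epsilon_y^\top$ and $\Gamma_u=\E[O_{0,s-u}^\top WO_{0,s-u}]$. The operator norm of $\Gamma_u$ is at most $|w|$. Let $v_y(u)$ be the column $\Gamma_u\epsilon_y$ with its diagonal entry replaced by $0$. The matrix
\[
\Xi_u=O_{0,u}^\top\Gamma_uO_{0,u}=\E[O_{0,s}^\top WO_{0,s}\,|\,\F_u]
\]
is a martingale of finite variation, so it is the compensated sum of its jumps:
\begin{equation}\label{matrix}
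d\Xi_u=-2\sum_yO_{0,u-}^\top\big(\epsilon_yv_y^\top+v_y\epsilon_y^\top\big)O_{0,u-}\,dM_y(u).
\end{equation}
Since $v_y\perp\epsilon_y$, It\^o's isometry in the Hilbert--Schmidt norm gives
\[
4\gamma\int_0^s\sum_y|v_y|^2\,du\le|w|^2 .
\]

Next consider the vector martingale $\Xi_u\omega(0)$. By \eqref{second}, its second moment is at most $\E|W\omega(s)|^2=\sum_yw_y^2\theta_y(s)\le Ch(s)|w|^2$. Its jump at site $y$ has norm at least $2|v_y\cdot\omega(u-)|$, again because $v_y\perp\epsilon_y$. It\^o's isometry and Jensen's inequality give
\[
\int_0^s\sum_y\big(v_y(u)\cdot\bar\omega(u)\big)^2du\le Ch(s)|w|^2,\qquad |\Gamma_u\bar\omega(u)|^2\le Ch(s)|w|^2 .
\]
For $u\ge s/2$, the numbers $v_y\cdot\bar\omega$ and $\epsilon_y\cdot\Gamma_u\bar\omega$ differ by at most $|w||\bar p_y(u)|\le C|w|h(s)^{1/2}$. So the deterministic quantities $d_y(u)=|v_y|+h(s)^{-1/2}|v_y\cdot\bar\omega(u)|$ satisfy
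\begin{equation}\label{dy}
\int_{s/2}^s\sum_yd_y^2\,du\le C|w|^2,\qquad \sup_{y,\,u\ge s/2}d_y(u)\le C|w| .
\end{equation}

Finally, \eqref{matrix} shows that
\[
Q-\E[Q\,|\,\F_{s_1}]=-4\sum_y\int_{s_1}^sp_y(u-)\,\big(v_y(u)\cdot\omega(u-)\big)\,dM_y(u).
\]
Write $\omega=\tilde\omega+\bar\omega$. By H\"older's inequality and Lemma \ref{lem:lin}, the integrand has $L^{n/2}$ norm at most $C_n\Lambda h(s)d_y(u)$. We conclude with \eqref{kunita} for the exponent $n/2$, Minkowski's inequality and \eqref{dy}.
\end{proof}

\subsection{Spreading of the Energy}

\begin{lem}\label{lem:spread}
For every $\delta>0$ there are integers $\tau,N_0$ such that, for $N\ge N_0$ and $|\omega(0)|\le1$,
\[
\P\big(|\omega(s)|_\infty>\delta\ \text{ for all } s\in\{0,\dots,\tau\}\big)\le\delta .
\]
\end{lem}

\begin{proof}
We first study the flow without flips. Fix an integer $m>8/\delta^2$. On $\Z$, the entries of $e^{sA}$ are $\frac1{2\pi}\int_{-\pi}^\pi e^{ijk+2is\sin k}dk$, which is $O(|s|^{-1/3})$ uniformly in $j$ by van der Corput's lemma. On the ring the entries are the periodizations of these, and long paths are negligible by (P1). So there are integers $L,N_0$ such that, for $N\ge N_0$ and $1\le|l|\le m$, all entries of $e^{lLA}$ are at most $1/m$ in modulus.

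Choose one row $f_l$ of $e^{lLA}$ for each $l=1,\dots,m$. These unit vectors satisfy $|f_l\cdot f_{l'}|\le1/m$ for $l\ne l'$. Their Gram matrix has norm at most $2$, so $\sum_l(f_l\cdot\omega(0))^2\le2$. As the rows were arbitrary, there is an integer $s\le\tau_0:=mL$ with $|e^{sA}\omega(0)|_\infty\le\delta/2$.

Now let $\delta'=\delta e^{-2\tau_0}/8$, and choose $l_0$ with $2\sum_{l\ge l_0}(2\tau_0)^l/l!\le\delta/4$. At most $\delta'^{-2}$ coordinates of $\omega(0)$ exceed $\delta'$ in modulus. Consider the event that no clock within distance $l_0$ of these coordinates rings before time $\tau_0$. Its probability is at least some $\kappa_0=\kappa_0(\delta,\gamma)>0$. On this event, paths of length less than $l_0$ issued from these coordinates have the same weight in $O_{0,s}$ and in $e^{sA}$. Therefore
\[
|(O_{0,s}-e^{sA})\omega(0)|_\infty\le2e^{2\tau_0}\delta'+\delta/4=\delta/2,
\]
and $|\omega(s)|_\infty\le\delta$. By the Markov property, the probability in the statement is at most $(1-\kappa_0)^l$ for $\tau=l\tau_0$.
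\end{proof}

Define $\eta(v)=\int_0^\infty|a^v(u)|_4^2\,du$. For $|v|\le1$, Lemma \ref{lem:S}(b) and (P1) give
\[
|a^v(u)|_4^2\le|a^v(u)|_\infty|a^v(u)|\le\min\big(C\jp u^{-5/4},\,e^{2u}|v|_\infty\big).
\]
So $\eta\le C$ on the unit ball, and $\eta(v)\to0$ uniformly on that ball as $|v|_\infty\to0$.

\begin{lem}\label{lem:dual}
For every $\eps>0$ there are $\tau,N_0$ with the following property. For $N\ge N_0$, $s\ge\tau$ and $g\in\R^{2N}$, there is a random integer $\sigma\in[0,\tau]$ such that $\xi=O_{s-\sigma,s}^\top g$ satisfies
\[
g\cdot\omega(s)=\xi\cdot\omega(s-\sigma),\qquad|\xi|=|g|,\qquad|\xi|_1\le e^{2\tau}|g|_1,\qquad\E[\eta(\xi)]\le\eps|g|^2 .
\]
Conditionally on $(\sigma,\xi)$, the clocks on $[0,s-\sigma]$ have their original law.
\end{lem}

\begin{proof}
Take $|g|=1$. Let $\sigma$ be the first integer $u$ with $|O_{s-u,s}^\top g|_\infty\le\delta$, capped at $\tau$. By (P3) and Lemma \ref{lem:spread}, $\P(|\xi|_\infty>\delta)\le\delta$, so $\E[\eta(\xi)]\le\eps$ for $\delta$ small. The event $\{\sigma=u\}$, and the value of $\xi$ on it, depend only on the clocks in $(s-u,s]$.
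\end{proof}

\subsection{Closing the Estimate}

Fix $\eps\in(0,1)$ and let $N\ge N_0$, $s\ge2\tau$. Apply Lemma \ref{lem:dual} to the $j$-th basis vector, and put $s'=s-\sigma\ge s/2$. Then
\[
\omega_j(s)=\xi\cdot\bar\omega(s')+X'+X'',
\]
where $X'+X''$ is the decomposition of $\xi\cdot\tilde\omega(s')$ from Lemma \ref{lem:lin}. We work conditionally on $(\sigma,\xi)$ and write $a=a^\xi$. We have $|\xi\cdot\bar\omega(s')|^2\le Ce^{4\tau}h(s)$ by Lemma \ref{lem:S}(a), and $\|X'\|_n^2\le C_nh(s)$.

The bracket of $X''$ is $V=2\gamma\int_{s'/2}^{s'}\sum_ya_y(s'-u)^2p_y(u)^2du$. For each $u$, apply Lemma \ref{lem:quad} at time $u$, with $w_y=a_y(s'-u)^2$ and $s_1=u/2$. Here $|w|=|a|_4^2$. The conditional expectation is at most $Ch(s)|a|^2$, by \eqref{second} and the Markov property. Hence
\[
\|V\|_{n/2}\le C_nh(s)\big(1+\Lambda\eta(\xi)\big).
\]
Since $|a|_n^n\le|a|_4^2$, the last term of \eqref{kunita} is at most $C_n\Lambda h(s)\eta(\xi)^{2/n}$. Raise these bounds to the power $n/2$ and average over $(\sigma,\xi)$, using $\eta\le C$. We obtain
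\[
\|\omega_j(s)\|_n^2\le C_nh(s)\big(e^{4\tau}+\eps^{2/n}\Lambda\big),
\]
where $C_n$ does not depend on $\eps$ or $\tau$. Choose $\eps$ with $C_n\eps^{2/n}\le1/2$. For $s\le2\tau$ we simply have $\|\omega_j(s)\|_n^2\le1\le\jp{2\tau}^{1/2}h(s)$. Thus $\Lambda\le C_n'+\Lambda/2$ when $N\ge N_0$, while $\Lambda\le N_0$ otherwise. So $\Lambda$ is bounded uniformly in $N$, and Lemma \ref{lem:lin} completes the proof of Theorem \ref{theo:moments}(i).

\subsection{Gibbs Local Equilibria}

We prove part (ii). Let $v=(\br_0(x/N),0)_x$. Since $O_{0,s}$ is orthogonal and independent of $\zeta$, the vector $O_{0,s}\zeta$ satisfies the same exponential bound as $\zeta$. Also $|S_sv|_\infty\le C$ by Lemma \ref{lem:S}(e). A variable with $\E[e^{\lambda X}]\le e^{C\lambda^2}$ for all $\lambda$ has $\E[X^{2n}]\le(C'n)^n$. It is therefore enough to show that
\begin{equation}\label{subg}
\E\big[\exp\big(g\cdot(O_{0,s}-S_s)v\big)\big]\le\exp\Big(C|g|^2\sum_{l\ge0}|DS_lv|_\infty^2\Big),
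\end{equation}
and to use Lemma \ref{lem:S}(e) again.

Let $l^+=(l+1)\wedge s$ and $\xi_l=O_{l^+,s}^\top g$. By telescoping,
\[
g\cdot(O_{0,s}-S_s)v=\sum_{0\le l<s}\xi_l\cdot\big(O_{l,l^+}-\E[O_{l,l^+}]\big)S_lv .
\]
The vector $\xi_l$ has norm $|g|$ and depends only on the clocks after $l^+$. Fix those clocks, and modify the clock at one site $y$ during $(l,l^+]$. Apply (P2) to the deformation part of $S_lv$, and then (P1). This shows that the $l$-th term changes by at most
\[
C|DS_lv|_\infty\sum_je^{-|j-2y|}|(\xi_l)_j| .
\]
The squares of these bounds sum over $y$ to at most $C|g|^2|DS_lv|_\infty^2$.

We now use the bounded differences inequality \cite{McD}: a centered function $X$ of independent variables, with oscillation at most $\delta_y$ in the $y$-th one, satisfies $\E[e^X]\le\exp(\sum\delta_y^2/8)$. Integrating successively over the clocks in $(0,1]$, $(1,2]$, and so on, gives \eqref{subg}.

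\section{Speed of Convergence}\label{sec:rate}

From now on $|\omega(0)|^2\le EN$ and $t\le t_*$. Constants may also depend on $E$, $t_*$ and the test functions. For $s\le t_*N^2$ we have $h(s)|\omega(0)|^2\le C\ell(s)$, where $\ell(s)=N\jp s^{-1/2}$. By Theorem \ref{theo:moments}(i) and the inequality $|\omega|_4^4\le|\omega|\,|\omega|_6^3$,
\begin{equation}\label{four}
\E|\omega(s)|_4^4\le CN\ell(s)^{3/2}.
\end{equation}
For a function $J(t,q)$ we write $J_x=J_x(s)=J(s/N^2,x/N)$.

\subsection{Fluctuation-Dissipation Equations}

Put $\phi_x=p_x^2+r_xr_{x-1}$ and $f_x=r_x(p_x+p_{x+1})/2\gamma-r_x^2/4$. With $\Delta$ the discrete Laplacian, a direct computation gives (compare \cite{Sim,BKLL})
\[
\L\Big(r_x+\frac{p_{x+1}-p_x}{\gamma}\Big)=\frac1\gamma\Delta r_x,\qquad \L(e_x+f_x-f_{x-1})=\frac1{2\gamma}\Delta\phi_x .
\]
For $F,H$ smooth on $[0,t]\times\T$, define
\[
\M(F,H)=\frac1{\gamma\sqrt N}\sum_y\int_0^{tN^2}p_y\big[2(F_y-F_{y-1})+(H_{y+1}-H_y)r_y+(H_y-H_{y-1})r_{y-1}\big]dM_y ,
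\]
with left limits in the integrand. By \eqref{four}, $\|\M(F,H)\|_2\le C$. Dynkin's formula and summation by parts give
\begin{align}
\frac1{\sqrt N}\Big[\sum_xF_xr_x\Big]_0^{tN^2}&=N^{-5/2}\int_0^{tN^2}\sum_x\big(\d_tF+\tfrac1\gamma\d_q^2F\big)_xr_x\,ds+\M(F,0)+O(N^{-1/2}),\label{dynr}\\
\frac1{\sqrt N}\Big[\sum_xH_xe_x\Big]_0^{tN^2}&=N^{-5/2}\int_0^{tN^2}\sum_x\big((\d_tH)_xe_x+\tfrac1{2\gamma}(\d_q^2H)_x\phi_x\big)ds+\M(0,H)+O(N^{-1/2}).\label{dyne}
\end{align}
The errors are bounded deterministically, by conservation of energy. Taking $F(u)=e^{(t-u)\d_q^2/\gamma}G$ in \eqref{dynr} gives
\begin{equation}\label{Y}
Y_t^N(G)=\M(F,0)+O(N^{-1/2}),
\end{equation}
which is the required bound for $Y^N$.

\subsection{The Replacement Lemma}

\begin{lem}\label{lem:repl}
For $J$ smooth and $i\in\{0,1\}$,
\[
\Big\|N^{-3}\int_0^{tN^2}\sum_xJ_x\big(\tilde r_x\tilde r_{x-i}-\mathbf 1_{i=0}\,p_x^2\big)ds\Big\|_2\le C\,\frac{\log N}N .
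\]
\end{lem}

\begin{proof}
Fix $s$. By \eqref{rep}, $\tilde r_x(s)$ is the final value of the martingale $u\mapsto(S_{s-u}\tilde\omega(u))_{2x+1}$, whose jump at site $y$ is $-2b_{x-y}(s-u)p_y(u-)$. The product rule gives
\begin{multline*}
\sum_xJ_x\tilde r_x\tilde r_{x-i}(s)=2\gamma\int_0^s\sum_{y,z}J_{y+z}(s)\,(b_zb_{z-i})(s-u)\,p_y(u)^2du\\
+\sum_y\int_0^s\big[p_y\,\alpha_y(s,u)\cdot\tilde\omega+\beta_y(s,u)p_y^2\big](u-)\,dM_y(u).
\end{multline*}
The coefficients are deterministic. Since $S_{s-u}$ is a contraction,
\[
|\alpha_y|\le C|b(s-u)|\le C\jp{s-u}^{-3/4},\qquad|\beta_y|\le C\jp{s-u}^{-3/2}.
\]
Integrate over $s\le tN^2$ and exchange the integrals. The coefficients of the stochastic integral are then bounded by $CN^{1/2}$ and $C$. By Theorem \ref{theo:moments}(i) with $n=4$, its contribution to the second moment is at most
\[
CN^{-6}\cdot N\cdot N\int_0^{tN^2}\ell(u)^2du\le CN^{-2}\log N .
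\]

In the other term, the coefficient of $p_y(u)^2$ becomes
\[
2\gamma\int_0^{tN^2-u}\sum_zJ_{y+z}(u+u')\,(b_zb_{z-i})(u')\,du' .
\]
By Lemma \ref{lem:S}(c) and the Cauchy--Schwarz inequality, replacing $J_{y+z}(u+u')$ by $J_y(u)$ costs at most
\[
C\int_0^{tN^2}\big(N^{-1}\jp{u'}^{-1}+N^{-2}\jp{u'}^{-1/2}\big)du'\le CN^{-1}\log N .
\]
By \eqref{diss} and Lemma \ref{lem:S}(a), what remains is $J_y(u)\mathbf 1_{i=0}+O(h(tN^2-u))$. We conclude using $|p|^2\le EN$ and $\int_0^{tN^2}h\le CN$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:rate}(i)}

For $\psi\in\R^{\T_N}$ put $\tilde Y_u(\psi)=N^{-1/2}\sum_x\psi_x\tilde r_x(uN^2)$. Theorem \ref{theo:moments}(i) gives
\begin{equation}\label{Ytilde}
\|\tilde Y_u(\psi)\|_2\le C\ell(uN^2)^{1/2}N^{-1/2}|\psi|\le Cu^{-1/4}N^{-1/2}|\psi| .
\end{equation}
Take $H$ as in \eqref{mild} and $J=\d_q^2H$. The integrand in \eqref{dyne} is then $\frac1{2\gamma}\sum_xJ_x(\phi_x-e_x)$, where
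\[
\phi_x-e_x=\Big[\frac{p_x^2-\tilde r_x^2}2+\tilde r_x\tilde r_{x-1}\Big]+\Big[\bar r_x\bar r_{x-1}-\frac{\bar r_x^2}2\Big]+\Big[\bar r_x\tilde r_{x-1}+\bar r_{x-1}\tilde r_x-\bar r_x\tilde r_x\Big].
\]
The first bracket is handled by Lemma \ref{lem:repl}. For the second, Lemma \ref{lem:S}(b),(d) give
\[
\frac1N\sum_xJ_x\Big(\bar r_x\bar r_{x-1}-\frac{\bar r_x^2}2\Big)=\frac12\int J\,(\br^N)^2\,dq+O(\jp s^{-1/2}).
\]
This produces the last term of \eqref{mild} for $\be^N$, with an error $O(N^{-1/2})$ in \eqref{dyne}. In the third, the coefficient of $\tilde r_x$ is $J_x\bar r_x$, up to a vector of norm $O(N^{1/2}\jp s^{-1/2})$. By \eqref{Ytilde} this vector contributes $O(N^{-1})$ in $L^2$. We have proved that, in $L^2(\P)$,
\begin{equation}\label{Z}
Z_t^N(G)=\M(0,H)+\frac1{2\gamma}\int_0^t\tilde Y_u\big(\d_q^2H(u,\cdot/N)\,\bar r(uN^2)\big)du+O\Big(\frac{\log N}{\sqrt N}\Big).
\end{equation}
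The integral is bounded in $L^2$ by \eqref{Ytilde}, which ends the proof.

\section{Proof of Theorem \ref{theo:hydro}: Local Equilibrium}\label{sec:le}

Until Section \ref{sec:end}, the initial configurations are deterministic and associated with $(\br_0,\be_0)$. We fix $t>0$, and constants may depend on it. By Theorem \ref{theo:rate}(i) and the stability of \eqref{mild}, the law of $\omega(s_N)$ is associated with $(\br(t),\be(t))$ whenever $s_N/N^2\to t$.

\subsection{The First Two Moments}

\begin{lem}\label{lem:point}
If $s_N/N^2\to t$, then uniformly in $x$,
\[
\bar r_x(s_N)-\br(t,x/N)\to0,\qquad\bar p_x(s_N)\to0,\qquad\theta_x(s_N)-\bT(t,x/N)\to0 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:S}(b), $|D\bar\omega(s_N)|_\infty\le C/N$. This gives the second claim. It also shows that the profiles $\bar r(s_N)$ are equicontinuous, so their weak convergence implies the first claim. We prove the third in three steps.

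\emph{Equicontinuity.} In $\theta=\bar p^{\,2}+U*\bar p^{\,2}$, the first term is $O(N^{-2})$. By Lemmas \ref{lem:S}(b) and \ref{lem:U}, the source at times in $[s_N-\eps N^2,s_N]$ contributes at most $C\eps$. The remaining part, as a function of $x/N$, has its $l$-th Fourier coefficient bounded by $C/(1+\eps l^2)$ for $|l|\le N/2$. So the profiles $\theta(s_N)$ are asymptotically equicontinuous.

\emph{Slow variation.} Take any sites $x_N$. Let $\theta^N(u,z)=\theta_{x_N+z}(s_N+u)$ for $|u|\le s_N/2$, and $0$ otherwise. By \eqref{second} these functions are uniformly bounded on $\R\times\Z$. Let $\theta^\infty$ be a weak-$*$ limit along a subsequence.

Identify $\T_N$ with a centered interval. Then $K$ converges pointwise to the kernel $K^\infty$ of the infinite chain, by convergence of Riemann sums in Fourier variables. Parseval's identity and the bound $|c(s)|^2\le C\jp s^{-5/2}$ show that $K^\infty$ has mass $1$, so the convergence holds in $L^1$. In \eqref{renewal}, times before $s_N/2$ contribute at most $CN^{-5}\int_0^{s_N}\ell\to0$. Hence $\theta^N\to K^\infty*\theta^\infty$ pointwise. Thus $\theta^\infty$ has a bounded continuous version satisfying $\theta^\infty=K^\infty*\theta^\infty$.

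By \eqref{minor} below, the support of $K^\infty$ generates the group $\R\times\Z$. The Choquet--Deny theorem \cite{CD} says that a bounded continuous solution of such an equation is constant. Therefore
\begin{equation}\label{slow}
\theta_{x_N-z}(s_N-u)-\theta_{x_N}(s_N)\to0\qquad\text{for every fixed }(u,z).
\end{equation}

\emph{Identification.} By \eqref{rep},
\[
\E[\tilde r_x(s_N)^2]=2\gamma\int_0^{s_N}\sum_zb_z(u)^2\theta_{x-z}(s_N-u)\,du .
\]
The range $u>s_N/2$ contributes $O(1/N)$. On the other range, the measures $2\gamma b_z(u)^2du$ have mass $1-O(1/N)$ by \eqref{diss}. They are tight and have bounded densities by Lemma \ref{lem:S}(c). So \eqref{slow} gives $\E[\tilde r_x(s_N)^2]-\theta_x(s_N)\to0$, uniformly in $x$ since $x_N$ was arbitrary. Consequently
\[
\E[e_x(s_N)]=\theta_x(s_N)+\tfrac12\br(t,x/N)^2+o(1).
\]
The left side converges weakly to $\be(t)$. Thus $\theta(s_N)\to\bT(t)$ weakly, and uniformly by the first step.
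\end{proof}

\subsection{Gaussian Limit}

Let $m=(\br(t,x/N),0)_x$, and let $\Theta$ be the diagonal matrix with entries $\bT(t,j/2N)$.

\begin{prop}\label{prop:gauss}
If $g=g^N$ is bounded in $\ell^1$, then $\E[e^{ig\cdot\omega(tN^2)}]-e^{ig\cdot m-g\cdot\Theta g/2}\to0$.
\end{prop}

\begin{proof}
Fix $\eps>0$ and apply Lemma \ref{lem:dual} at time $tN^2$. Put $s=tN^2-\sigma$ and $a=a^\xi$, so that $g\cdot\omega(tN^2)=\xi\cdot\bar\omega(s)+\xi\cdot\tilde\omega(s)$. The constants below do not depend on $\eps$ or $\tau$.

By Lemma \ref{lem:point} and $|\xi|_1\le Ce^{2\tau}$, we have $\xi\cdot\bar\omega(s)=\xi\cdot m+o(1)$. Since $|Am|_\infty\le C/N$, (P2) gives $\xi\cdot m=g\cdot m+o(1)$.

We apply \eqref{clt} to $\xi\cdot\tilde\omega(s)$, conditionally on $(\sigma,\xi)$, with $v=g\cdot\Theta g$. For the cubic term, use Theorem \ref{theo:moments}(i) when $u\le s/2$. When $u>s/2$, use $|a|_\infty\le Cs^{-3/4}$ and $|p|\le C\sqrt N$. This gives
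\[
\E\int_0^s\sum_y|a_y(u)p_y(s-u)|^3du\le C\eta(\xi)+C/N .
\]

The bracket is $V=2\gamma\int_0^s\sum_ya_y(u)^2p_y(s-u)^2du$. Fix $L>0$. By Lemma \ref{lem:S}(b) and \eqref{second}, the range $u>L$ contributes to $\E[V]$ at most
\[
Ce^{4\tau}\int_L^s\jp u^{-3/2}\ell(s-u)\,du\le Ce^{4\tau}(L^{-1/2}+N^{-1}).
\]
For $u\le L$, replace $p_y(s-u)^2$ by its conditional expectation given $\F_{s_1}$, where $s_1=2tN^2/3$. By Lemma \ref{lem:quad}, now with $\Lambda\le C$, this changes $V$ by at most $C\eta(\xi)$ in $L^2$.

These conditional expectations are bounded by \eqref{second}. The law of $\omega(s_1)$ is associated with $(\br,\be)(2t/3)$. Along subsequences we may assume that its empirical profiles converge almost surely, and apply Lemma \ref{lem:point} with initial configuration $\omega(s_1)$. So the conditional expectations equal $\bT(t,y/N)+o(1)$ in $L^1$, uniformly in $y$ and $u\le L$.

Finally, $\Theta$ commutes with $\Pi$ and with the flips, and its commutator with $A$ has norm $O(1/N)$. Differentiating as in \eqref{diss}, we get
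\begin{align*}
2\gamma\int_0^L\sum_ya_y(u)^2\,\bT(t,y/N)\,du&=\xi\cdot\Theta\xi-S_L^\top\xi\cdot\Theta S_L^\top\xi+O(L/N)\\
&=g\cdot\Theta g+O\big(e^{4\tau}h(L)+(L+\tau)/N\big).
\end{align*}
Average over $(\sigma,\xi)$, and let $N\to\infty$ and then $L\to\infty$. We find $\limsup_N\|V-v\|_1\le C\eps$. As $\eps$ is arbitrary, \eqref{clt} gives the result.
\end{proof}

\subsection{End of the Proof}\label{sec:end}

For deterministic data, Proposition \ref{prop:gauss} and L\'evy's theorem give (ii). Taking $g$ supported near two distinct macroscopic points shows that the two local limits are independent. By Theorem \ref{theo:moments}(i), all moments of $\tau_x\varphi(\omega(tN^2))$ are bounded uniformly in $x$ and $N$. Hence the expectations of $\tau_{\lfloor Nq\rfloor}\varphi$, and of $\tau_{\lfloor Nq\rfloor}\varphi\,\tau_{\lfloor Nq'\rfloor}\varphi$ for $q\ne q'$, converge to the corresponding Gibbs values and their products. Dominated convergence gives (i), in $L^2$.

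For random data, realize all initial configurations on one probability space. Every subsequence has a further subsequence along which the initial empirical profiles converge almost surely. Conditioning on the initial configuration gives (ii) and the convergence in probability in (i). By Theorem \ref{theo:moments}(i), the conditional $L^2$ norm of the average in (i) is at most $C(1+|\omega(0)|^2/N)^n$. This gives the required uniform integrability, and Theorem \ref{theo:hydro} is proved.

\medskip
\textbf{Remark.} Suppose that the initial law has entropy $O(N)$ with respect to $\nu_{1,0}$, as is the case in \cite{Sim}. This bound persists in time. By superadditivity, the space-averaged marginals on $I$, and their weak limit, have bounded entropy. Their densities with respect to $\nu_{1,0}$ are thus uniformly integrable. Lusin's theorem then extends (i) to bounded measurable $\varphi$. Truncation, with Theorem \ref{theo:moments}(i), extends it to measurable $\varphi$ of polynomial growth.

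\section{Proof of Theorem \ref{theo:rate}(ii): Fluctuations}\label{sec:clt}

We treat $Y_t^N(G_1)+Z_t^N(G_2)$. A sum of such terms at different times is handled in the same way, by adding the test functions below after extending each by $0$ beyond its final time.

Let $\chi_\eps:[0,t]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ on $[\eps,t]$. Let $F^\eps$ solve \eqref{back} with $\br$ replaced by the smooth function $\chi_\eps\br$. By \eqref{Ytilde} and Lemma \ref{lem:point}, replacing $\bar r$ by $\chi_\eps\br$ in \eqref{Z} costs at most $C\eps^{3/4}+o(1)$ in $L^2$. By \eqref{Y}, $\E[Y_t^N(G_1)]\to0$. Subtracting from \eqref{dynr} its expectation, we get
\[
\tilde Y_t(G_1)+\frac1{2\gamma}\int_0^t\tilde Y_u(\chi_\eps\br\,\d_q^2H)\,du=\M(F^\eps,0)+o(1).
\]
Therefore
\[
\limsup_N\big\|Y_t^N(G_1)+Z_t^N(G_2)-\M(F^\eps,H)\big\|_2\le C\eps^{3/4}.
\]

Up to $o(1)$ in $L^1$, the bracket of $\M(F^\eps,H)$ is
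\[
\frac1{2\gamma}\int_0^t\frac1N\sum_y\Big(p_y^2\big[2(\d_qF^\eps)_y+(\d_qH)_y(r_y+r_{y-1})\big]^2\Big)(uN^2)\,du .
\]
For each $u>0$ the integrand converges in $L^1$ by Theorem \ref{theo:hydro}. By \eqref{four}, its expectation is at most $C(1+u^{-3/4})$. So the bracket converges in $L^1$ to
\[
v_\eps=\frac1\gamma\int_0^t\!\!\int_\T\Big[2\bT\,(\d_qF^\eps+\br\,\d_qH)^2+\bT^2(\d_qH)^2\Big]dq\,du .
\]
The cubic term in \eqref{clt} is at most $CN^{-7/2}\int_0^{tN^2}(1+\ell^3)\le CN^{-1/2}$. Hence $\M(F^\eps,H)$ converges in law to a centered Gaussian variable of variance $v_\eps$.

The operator $\d_qe^{u\d_q^2/\gamma}$ has norm $O(u^{-3/4})$ from $L^2$ to $L^\infty$, so $\d_qF^\eps\to\d_qF$ uniformly as $\eps\to0$. Moreover $\bT(u)\le Cu^{-1/2}$ by \eqref{second} and Lemma \ref{lem:point}, while $\bT(u)$ and $\br(u)^2$ are bounded in $L^1(\T)$. Thus $v_\eps$ converges to the variance of \eqref{dual}, which is finite. This ends the proof.

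\appendix

\section{Estimates on the Mean Evolution}\label{appa}

We prove Lemma \ref{lem:S}. In the variables $(\hat r,\hat p)$, the symbol of $S_s$ is
\[
\hat S_s=e^{s\hat B},\qquad\hat B(k)=\begin{pmatrix}0&e^{ik}-1\\1-e^{-ik}&-\gamma\end{pmatrix}.
\]
The eigenvalues solve $\lambda^2+\gamma\lambda+\varpi^2=0$. Near $k=0$ they are $\lambda_+=-k^2/\gamma+O(k^4)$ and $\lambda_-=-\gamma+O(k^2)$, and
\[
\hat S_s=\frac{\lambda_+e^{\lambda_-s}-\lambda_-e^{\lambda_+s}}{\lambda_+-\lambda_-}\,I+\frac{e^{\lambda_+s}-e^{\lambda_-s}}{\lambda_+-\lambda_-}\,\hat B .
\]
Away from $k=0$ both eigenvalues have negative real part, so $|\hat S_s|\le Ce^{-cs}$ by compactness. Write $\mathcal E=e^{-c\varpi^2s}$, where $c>0$ may decrease from line to line. For $|k|\le\pi$ we obtain
\begin{equation}\label{symb}
|\hat S^{rr}_s|\le C\mathcal E,\qquad|\hat S^{rp}_s|+|\hat S_s^{pr}|+|\hat S^{rr}_s-e^{-k^2s/\gamma}|\le C\varpi\mathcal E,\qquad|\hat S^{pp}_s|\le C(\varpi^2\mathcal E+e^{-cs}).
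\end{equation}
Now $\d_k\hat S_s=\int_0^s\hat S_{s-u}(\d_k\hat B)\hat S_u\,du$, and $\d_k\hat B$ is bounded and off-diagonal. Hence
\begin{equation}\label{dsymb}
|\d_k\hat S_s^{rp}|+|\d_k\hat S_s^{pr}|\le C\mathcal E,\qquad|\d_k\hat S_s^{rr}|\le C\varpi s\,\mathcal E .
\end{equation}

\emph{(a), (b), (c).} The average of $\varpi^{2j}\mathcal E$ over the $N$ frequencies is at most $Ch(s)$ for $j=0$, and at most $C\jp s^{-j-1/2}$ for $j=1,2$. The symbol of $DS_s$ is bounded by $C(\varpi\mathcal E+e^{-cs})\le C\jp s^{-1/2}$. All unweighted bounds follow from Parseval's identity and the Cauchy--Schwarz inequality. For the weighted bound use \eqref{dsymb} and
\begin{equation}\label{weight}
\sum_z|z|^2f_z^2\le CN\sum_k|\hat f(k+2\pi/N)-\hat f(k)|^2 .
\end{equation}

\emph{(d).} The step function built from $f$ has Fourier coefficients $N^{-1}\hat f(k)(1-e^{-ik})/(ik)$, for $k\in2\pi\Z/N$. Write $k=k_0+2\pi j$ with $k_0\in(-\pi,\pi]$. The coefficient of the difference in (d) is at most
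\[
CN^{-1}\varpi\mathcal E\,|\hat\omega(0,k_0)|/(1+|j|).
\]
For $j=0$ this is \eqref{symb}. For $j\ne0$ it follows from $|1-e^{-ik}|/|k|\le\varpi/(\pi|j|)$ and $|k|\ge\varpi$. Summing the squares gives (d).

\emph{(e).} We may assume that the H\"older exponent satisfies $\alpha<1/2$. Times $s>N^2$ are covered by (a) and (b), since $|v|^2\le CN$. Let $s\le N^2$ and $L=\jp s^{1/2}$.

Each of the two components of $DS_sv$ is the convolution of $\br_0(\cdot/N)$ with a kernel $f$ of sum zero. By \eqref{symb}--\eqref{weight}, this kernel satisfies $\sum_z(1+|z|^2/L^2)f_z^2\le CL^{-3}$. The Cauchy--Schwarz inequality gives $\sum_z|z|^\alpha|f_z|\le CL^{\alpha-1}$. Thus
\[
|DS_sv|_\infty^2\le CN^{-2\alpha}\jp s^{\alpha-1},
\]
whose sum over the integers $s\le N^2$ is bounded. For bounded $\br_0$ the same holds with $\alpha=0$, and the sum is $O(\log N)$. Likewise, the kernel of $S^{rr}_s$ satisfies $\sum_z(1+|z|^2/L^2)f_z^2\le CL^{-1}$. It is therefore bounded in $\ell^1$, and $|S_sv|_\infty\le C$.

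\section{Estimates on the Renewal Kernel}\label{appb}

We prove Lemma \ref{lem:U}. Let $f_k(s)=|\hat K(s,k)|$ and $u_k=\sum_{l\ge1}f_k^{*l}$, with convolutions in time. Then $|\hat U(\cdot,k)|\le u_k\le u_0$. The function $f_0$ is a probability density, and $f_k\le f_0\le C\jp s^{-5/2}$.

Let $\delta$ be the Dirac mass at $0$. The renewal measure $\delta+u_0$ gives to each unit interval a mass no larger than that of $[0,1]$, which is at most $\sum_l(\sup f_0)^l/l!\le C$. Hence $u_0=f_0*(\delta+u_0)\le C$.

Uniformly in $N$, we have $c_0(s)=1+O(s)$ and $c_1(s)=s^2/2+O(s^3)$. So there are $s_0,c>0$ such that
\begin{equation}\label{minor}
K(s,0)\ge c\quad\text{and}\quad K(s,1)\ge c\qquad\text{for }s\in[s_0,2s_0].
\end{equation}
On this interval $f_k\le f_0-c(2-|1+e^{ik}|)\le f_0-c'\varpi^2$. Therefore $\int f_k\le1-c''\varpi^2$, and $\delta+u_k$ has mass at most $C/\varpi^2$. Finally,
\[
s\,u_k(s)=\big[(sf_k)*(\delta+u_k)*(\delta+u_k)\big](s).
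\]
The convolution of the first two factors is bounded, because $sf_k$ is bounded and integrable and $u_k\le C$. Thus $s\,u_k(s)\le C/\varpi^2$, which proves the first claim. The $\ell^1$ bound is the case $k=0$, and the $\ell^\infty$ bound follows by Fourier inversion.

\end{document}
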